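\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Conjecture}[Theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\mcal}[1]{\mathcal{#1}}
\newcommand{\Ch}{\mathrm{Ch}}

\title{Universal Squares of Spin Characters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bessenrodt conjectured that the double covers of the symmetric and alternating groups have an irreducible spin character whose square contains every irreducible character of the underlying group. We prove both statements in all sufficiently large degrees. The main tool is an asymptotic formula for spin Kronecker coefficients, obtained by passing from strict partitions to their double diagrams. We also deduce the spin Saxl conjecture, in every square degree, from the recently proved ordinary one.
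\end{abstract}

\section{Introduction}

\subsection{Squares of characters of symmetric groups}

Let $\chi^\mu$ be the irreducible character of the symmetric group $S_n$ attached to a partition $\mu$ of $n$. We write $\chi^\mu_\rho$ for its value on permutations of cycle type $\rho$, and $f^\mu$ for its degree. It is a classical and difficult problem to decide which $\chi^\mu$ occur in a product of two irreducible characters.

Heide, Saxl, Tiep and Zalesski \cite{HSTZ} showed that, for most finite simple groups of Lie type, the square of the Steinberg character contains every irreducible character. The existence of such a character for $S_n$ became known as the \emph{tensor square conjecture}, and Saxl proposed the staircase $\delta_k=(k,k-1,\dots,1)$ as a candidate \cite{PPV}. His conjecture was proved recently.

\begin{Theorem}[OpenAI \cite{OAI1}, see also \cite{Slonim2}] \label{thm:Saxl}
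For every $k$, the square $(\chi^{\delta_k})^2$ contains all irreducible characters of $S_{k(k+1)/2}$.
\end{Theorem}

The companion preprint \cite{OAI2} gives a character with this property for each $n\ne 2,4,9$. The square of a spin character is also an ordinary character, which leads to the question studied here: \emph{can the square of one irreducible spin character contain all the $\chi^\mu$?}

\subsection{Spin characters}

Let $\widetilde S_n$ and $\widetilde A_n$ be Schur's double covers of $S_n$ and $A_n$. For a strict partition $\xi$ of $n$, let $\varepsilon(\xi)\in\{0,1\}$ be the parity of $n-\ell(\xi)$. If $\varepsilon(\xi)=0$, then $\xi$ labels one irreducible spin character $\zeta^\xi$ of $\widetilde S_n$, and we put $G_\xi=S_n$. If $\varepsilon(\xi)=1$, then $\xi$ labels two such characters. They have the same irreducible restriction to $\widetilde A_n$, which we call $\zeta^\xi$, and we put $G_\xi=A_n$.

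In both cases $(\zeta^\xi)^2$ is a character of $G_\xi$. It takes the value $2^{\ell(\rho)-\ell(\xi)-\varepsilon(\xi)}(X^\xi_\rho)^2$ on a cycle type $\rho$ with odd parts, and vanishes on all other types \cite{HH}. The integers $X^\xi_\rho$ are recalled in Section~\ref{subsec:characters}. We call $\zeta^\xi$ \emph{universal} if its square contains every irreducible character of $G_\xi$.

\begin{Example}
The character $\zeta^{(3,1)}$ is universal, because
\[
\big(\zeta^{(3,1)}\big)^2=\chi^{(4)}+2\chi^{(3,1)}+\chi^{(2,2)}+2\chi^{(2,1,1)}+\chi^{(1^4)}.
\]
The character $\zeta^{(5)}$ is not, because its square is the sum of the five hook characters.
\end{Example}

The following spin versions of the problems above go back to Bessenrodt.

\begin{Conjecture}[\cite{Bes}] \label{conj:Bes}
\mbox{}
\begin{enumerate}
\item[\rm(a)] For $n\ge4$, $n\ne5$, the square of some irreducible spin character of $\widetilde S_n$ contains all irreducible characters of $S_n$.
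\item[\rm(b)] For $n\ge5$, the square of some irreducible spin character of $\widetilde A_n$ contains all irreducible characters of $A_n$.
\item[\rm(c)] \emph{(Spin Saxl conjecture.)} For $\tau_k=(2k-1,2k-3,\dots,1)$, the character $\zeta^{\tau_k}$ is universal.
\end{enumerate}
\end{Conjecture}

\subsection{Results}

Our main theorem provides a large family of universal characters.

\begin{Theorem} \label{thm:Main}
There is an absolute constant $c>0$ with the following property. If a strict partition $\xi$ of $n\ge1$ satisfies
\[
\xi_1\le c\,n^{4/7}\qquad\text{and}\qquad \xi_i-\xi_{i+1}\ge18\quad(1\le i\le\ell(\xi)),
\]
then $\zeta^\xi$ is universal.
\end{Theorem}

\begin{Corollary} \label{cor:Main}
Parts {\rm(a)} and {\rm(b)} of Conjecture~{\rm\ref{conj:Bes}} hold for all sufficiently large $n$.
\end{Corollary}

For strict partitions $\xi$, $\eta$ and an arbitrary partition $\mu$, all of size $n$, define the \emph{spin Kronecker coefficient}
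\begin{equation} \label{eq:def_g}
\mf g(\xi,\eta,\mu)=\sum_{\rho}\frac{2^{\ell(\rho)}}{z_\rho}X^\xi_\rho X^\eta_\rho\chi^\mu_\rho,
\end{equation}
where $\rho$ runs over the partitions of $n$ into odd parts. Then
\[
\big\langle(\zeta^\xi)^2,\chi^\mu\big\rangle_{G_\xi}=2^{-\ell(\xi)}\,\mf g(\xi,\xi,\mu).
\]
The character $(\zeta^\xi)^2$ is invariant under conjugation by $S_n$. Thus, when $G_\xi=A_n$ and $\chi^\mu$ splits on $A_n$, its two constituents have equal multiplicities. Hence $\zeta^\xi$ is universal if and only if $\mf g(\xi,\xi,\mu)>0$ for all $\mu$.

The proof of Theorem~\ref{thm:Main} rests on the next formula. Put $g^\xi=X^\xi_{(1^n)}$ and $L(\mu)=\max(\mu_1,\ell(\mu))$. Let $R_4(\mu)$ be the fourth free cumulant of the transition measure of $\mu$. Following Matsumoto \cite{M}, put $\mf R_4(\xi)=\frac12R_4(D(\xi))$, where $D(\xi)$ is the double diagram of $\xi$.

\begin{Theorem} \label{thm:Asymptotic}
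There is an absolute constant $c_0\in(0,\frac14)$ such that, whenever
$\theta:=\xi_1\eta_1L(\mu)/n^2\le c_0$, the coefficient $\mf g(\xi,\eta,\mu)$ is positive and
\[
\mf g(\xi,\eta,\mu)=\frac{2^ng^\xi g^\eta f^\mu}{n!}
\exp\left(\frac{(\mf R_4(\xi)+n)(\mf R_4(\eta)+n)(R_4(\mu)+n)}{12\,n^2(n-1)^2(n-2)^2}+O(n\theta^4)\right).
\]
The implied constant is absolute.
\end{Theorem}

\begin{Example}
If $\xi_1$, $\eta_1$ and $L(\mu)$ are $O(\sqrt n)$, then the error term is $O(1/n)$. For $\xi=\eta=\tau_k$ and $\mu=(k^k)$, each factor in the numerator equals $n-n^2$, and $g^{\tau_k}=f^\mu$. Therefore
\[
\mf g\big(\tau_k,\tau_k,(k^k)\big)\sim e^{-1/12}\,2^n\big(f^{(k^k)}\big)^3/n!.
\]
\end{Example}

The partitions $\tau_k$ are not covered by Theorem~\ref{thm:Main}. They admit a short separate argument, which works in every size.

\begin{Theorem} \label{thm:SpinSaxl}
Part {\rm(c)} of Conjecture~{\rm\ref{conj:Bes}} holds for every $k$.
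\end{Theorem}

\subsection{Discussion and outline}

Our starting point is the idea of \cite{M} that spin characters should be studied through the ordinary Young diagram $D(\xi)$. Matsumoto and \'Sniady \cite{MS} developed it into identities and upper bounds for spin characters. Upper bounds alone do not control the cancellation in \eqref{eq:def_g}, so we transfer a \emph{zero-free region} instead. We obtain such a region for Schur functions from the Jacobi--Trudi determinant. It passes to the spin setting because the generating polynomial of the spin characters of $\xi$ is a square root of the ordinary one for $D(\xi)$.

The criterion of \cite{Bes} finds $\chi^\mu$ in a spin square when $\chi^\mu_\xi\ne0$, and so it cannot reach all $\mu$ in general. For ordinary Kronecker coefficients, the closest earlier result to Theorem~\ref{thm:Asymptotic} is due to Slonim \cite{Slonim1}, who found the asymptotics for characters of nearly maximal degree and for explicit shapes such as staircases. See also Teyssier's character bounds \cite{Teyssier}. We use neither result.

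Theorem~\ref{thm:Asymptotic} does not apply when $\mu$ has very long rows or columns. We remove these by a monotonicity property, Proposition~\ref{prop:monotone}. It is modelled on the semigroup property of ordinary Kronecker coefficients \cite{CHM,Manivel} and on Ikenmeyer's dominance theorem \cite{Ike}. The additional difficulty is that the relevant algebra now has zero divisors. We overcome it with two vectors whose supports meet in a single point; a device of this kind appears for ordinary staircases in \cite{Ike,OAI1}.

Parts (a) and (b) of Conjecture~\ref{conj:Bes} remain open for finitely many $n$. Our threshold is effective, but far too large for a computer check. We have not optimized the numbers $18$ and $4/7$. Some hypothesis besides the bound on $\xi_1$ is needed: if $k>1$ and $\varepsilon(\delta_k)=0$, then $\zeta^{\delta_k}$ stays irreducible on $\widetilde S_{n-1}$, so its square misses $\chi^{(n-1,1)}$.

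Section~\ref{sec:Preliminary} collects known facts. We prove Theorem~\ref{thm:Asymptotic} in Section~\ref{sec:Kronecker}, and Theorem~\ref{thm:Main} in Section~\ref{sec:Universal}. Section~\ref{sec:Staircase} contains the proof of Theorem~\ref{thm:SpinSaxl}, and is the only place where Theorem~\ref{thm:Saxl} is used.

\section{Preliminary} \label{sec:Preliminary}

\subsection{Partitions}

We follow the notation of \cite{Mac}. Thus $\mu'$ is the conjugate of $\mu$, $\trianglerighteq$ is the dominance order, and $z_\rho=\prod_jj^{m_j}m_j!$ if $\rho$ has $m_j$ parts equal to $j$. A partition is \emph{odd} if all its parts are odd. The sum $\lambda+\mu$ is taken part by part, so its columns are those of $\lambda$ together with those of $\mu$. We say that $\kappa$ is \emph{$3$-spaced} if $\kappa_i-\kappa_{i+1}\ge3$ for $1\le i<\ell(\kappa)$; the empty partition is allowed. We write $x^{\downarrow k}=x(x-1)\cdots(x-k+1)$.

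The \emph{double} of a strict partition $\xi$ of length $l$ is given in Frobenius notation by
\[
D(\xi)=(\xi_1,\dots,\xi_l\mid\xi_1-1,\dots,\xi_l-1).
\]
In particular $L(D(\xi))=\xi_1+1\le2\xi_1$ for nonempty $\xi$.

\subsection{Normalized characters} \label{subsec:characters}

Schur's functions $P_\xi$ and $Q_\xi=2^{\ell(\xi)}P_\xi$ are related to the power sums by
\[
p_\rho=\sum_\xi X^\xi_\rho P_\xi\quad(\rho\text{ odd}),\qquad
Q_\xi=\sum_{\rho\text{ odd}}\frac{2^{\ell(\rho)}}{z_\rho}X^\xi_\rho\,p_\rho .
\]
We use the following standard properties \cite[Chapter~III]{Mac}. The function $P_\xi$ equals $s_\xi$ plus a combination of Schur functions lower in dominance order. The product $p_1P_\xi$ is the sum of the $P_\eta$ over all strict $\eta$ obtained by adding a box to $\xi$.

Let $\varphi$ be the algebra endomorphism of the symmetric functions with $\varphi(p_j)=2p_j$ for odd $j$ and $\varphi(p_j)=0$ for even $j$.

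\begin{Lemma}[{\cite[Chapter~III.8]{Mac}, see also \cite{MS}}] \label{lem:double}
For each strict partition $\xi$, we have $\varphi(s_{D(\xi)})=2^{-\ell(\xi)}Q_\xi^2$.
\end{Lemma}

For $|\mu|=|\xi|=n$ and $|\rho|=k\le n$, the normalized characters are
\[
\Ch_\rho(\mu)=n^{\downarrow k}\frac{\chi^\mu_{\rho\cup(1^{n-k})}}{f^\mu},\qquad
\mf p_\rho(\xi)=n^{\downarrow k}\frac{X^\xi_{\rho\cup(1^{n-k})}}{g^\xi}\quad(\rho\text{ odd}).
\]
Both are zero when $k>n$. The ordinary and spin Kerov polynomials for a $3$-cycle \cite{Biane,M} give
\begin{equation} \label{eq:Kerov3}
\Ch_3(\mu)=R_4(\mu)+n,\qquad \mf p_3(\xi)=\mf R_4(\xi)+n .
\end{equation}
A permutation whose cycles have odd length is even. Hence
\begin{equation} \label{eq:conjugate}
\mf g(\xi,\eta,\mu)=\mf g(\xi,\eta,\mu').
\end{equation}

\subsection{Composition of polynomials}

Fix $d\ge1$. Let $F=\sum a_{\mathbf m}t^{\mathbf m}$ and $G=\sum b_{\mathbf m}t^{\mathbf m}$ be polynomials in finitely many variables $t_j$, of degree at most $d$ in each variable. Put
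\[
F\star G=\sum_{\mathbf m}a_{\mathbf m}b_{\mathbf m}\prod_j\binom d{m_j}^{-1}t^{\mathbf m}.
\]
The next lemma is Szeg\H{o}'s composition theorem in several variables; compare \cite{Hinkkanen}. We include the usual proof by Asano contraction \cite{Asano}.

\begin{Lemma} \label{lem:composition}
If $F$ has no zeros in the polydisc $|t_j|<r_j$, and $G$ has none in $|t_j|<r_j'$, then $F\star G$ has none in $|t_j|<r_jr_j'$.
\end{Lemma}

\begin{proof}
We may assume that all radii are $1$. Replace $t_j^m$ by $\binom dm^{-1}e_m(x_{j1},\dots,x_{jd})$ in $F$, and do the same in $G$ with variables $y_{ji}$. By the Grace--Walsh--Szeg\H{o} theorem \cite[Chapter~3]{RS}, every value of a symmetric multi-affine polynomial at points of a disc is also attained with all arguments equal to one point of that disc. So the product of the two new polynomials has no zeros in the open unit polydisc.

If $a+bx+b'y+exy$ has no zeros for $|x|,|y|<1$, then setting $x=y$ gives $a\ne0$ and $|e|\le|a|$. Thus $a+ez$ has no zeros for $|z|<1$. Apply this replacement to each pair $(x_{ji},y_{ji})$ in turn, and set the resulting variable $z_{ji}$ equal to $t_j$. The outcome is $F\star G$.
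\end{proof}

\begin{Lemma} \label{lem:multipliers}
For $n\ge1$, the following polynomials have no zeros in $|t|<\frac14$:
\[
\mcal L(t)=\sum_{m=0}^n\binom nm\frac{n^{\downarrow m}}{n^m}t^m,\qquad
\mcal E(t)=\sum_{m=0}^n\binom nm\frac{n^m}{n^{\downarrow m}}t^m .
\]
\end{Lemma}

\begin{proof}
If $\mcal L(t)=0$, then $-n/t$ is a zero of the Laguerre polynomial $\sum_k\binom nk(-x)^k/k!$. These zeros are the eigenvalues of the symmetric tridiagonal matrix with diagonal $1,3,\dots,2n-1$ and off-diagonal $1,2,\dots,n-1$. They therefore have modulus less than $4n$.

Next, $\mcal E(t)=\sum_{m\le n}(nt)^m/m!$. For $|t|<\frac14$ we get
$|e^{nt}-\mcal E(t)|\le(e/4)^n<e^{-n/4}\le|e^{nt}|$.
\end{proof}

\subsection{Queer Lie superalgebras} \label{subsec:queer}

Let $V=V_1\oplus\dots\oplus V_N$ be a superspace in which each $V_i$ has dimension $(1|1)$. Fix an odd map $\iota$ that preserves each $V_i$ and satisfies $\iota^2=-1$. The Lie superalgebra $\mf q_N$ consists of the endomorphisms supercommuting with $\iota$. Weights and characters are taken with respect to the projections onto the $V_i$. Let $\mf n\subset\mf q_N$ consist of the elements that send each $V_i$ into $V_1\oplus\dots\oplus V_{i-1}$. A vector killed by $\mf n$ is called \emph{singular}. A \emph{polynomial module} is a subquotient of a finite direct sum of tensor powers of $V$ and their parity shifts.

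\begin{Lemma}[{Sergeev \cite{Sergeev}, see \cite[Chapter~3]{CW}}] \label{lem:Sergeev}
Polynomial modules are completely reducible. The highest weight of an irreducible one is a strict partition $\xi$ with $\ell(\xi)\le N$. Its singular vectors are exactly its vectors of weight $\xi$, and its character is a positive multiple of $P_\xi(x_1,\dots,x_N)$.
\end{Lemma}

Write $M^{\mf n}_\xi$ for the space of singular vectors of weight $\xi$ in a polynomial module $M$. The coefficient of $x^\xi$ in $P_\xi$ is $1$, so
\begin{equation} \label{eq:ch_singular}
\operatorname{ch}M=\sum_\xi\big(\dim M^{\mf n}_\xi\big)P_\xi .
\end{equation}

\section{Spin Kronecker coefficients} \label{sec:Kronecker}

In this section we locate the zeros of the generating polynomials of normalized characters, and deduce Theorem~\ref{thm:Asymptotic}.

\subsection{Falling powers}

For a polynomial $q(z)=\sum q_kz^k$, put $\widehat q(z)=\sum q_kz^{\downarrow k}$. Then
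\begin{equation} \label{eq:hat}
[z^l]\,q(z)e^z=\widehat q(l)/l!,\qquad l=0,1,2,\dots.
\end{equation}

\begin{Lemma} \label{lem:zeros}
Let $q\ne0$ have degree at most $d$, where $d\ge1$, and let $|w|\ge72d$. If one of $q$, $\widehat q$ vanishes at $w$, then the other has a zero in the disc $|z-w|<|w|/2$.
\end{Lemma}

\begin{proof}
Let $\Lambda$ be either the linear functional $q\mapsto\widehat q(w)$ or the linear functional $\widehat q\mapsto q(w)$ on $\bC[z]$. We must show that $\Lambda(F)\ne0$ whenever $\deg F\le d$ and $F$ has no zeros in the stated disc.

As a formal series in $x$, we have $\Lambda(e^{xz})=e^{w\gamma(x)}$, where $\gamma(x)=\log(1+x)$ in the first case and $\gamma(x)=e^x-1$ in the second. In both cases $\gamma(x)=x+\sum_{j\ge2}\gamma_jx^j$ with $|j\gamma_j|\le1$. Put $y=z-w$ and $a_k(t)=\Lambda((1+ty)^k)$. Then
\[
\sum_{k\ge0}a_k\frac{x^k}{k!}=\exp\Big(x+w\sum_{j\ge2}\gamma_jt^jx^j\Big).
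\]
Differentiation in $x$ gives $a_0=1$ and
\[
a_k=a_{k-1}+w\sum_{j=2}^kj\gamma_jt^j(k-1)^{\downarrow(j-1)}a_{k-j}.
\]
Let $|t|<4/|w|$, so that $2d|t|\le\frac19$. We claim that $|a_k|\ge\frac12|a_{k-1}|$ for $1\le k\le d$. If this holds for all smaller indices, then
\[
|a_k-a_{k-1}|\le|wt|\sum_{j\ge2}(2d|t|)^{j-1}|a_{k-1}|\le\tfrac12|a_{k-1}|,
\]
which proves the claim.

Hence $a_d(t)=\sum_k\binom dk\Lambda(y^k)t^k$ has no zeros in $|t|<4/|w|$. Also $F(w+t)$ has none in $|t|<|w|/2$. By Lemma~\ref{lem:composition}, their composition has no zeros in $|t|<2$. Its value at $t=1$ is $\Lambda(F)$.
\end{proof}

\subsection{Zeros of Schur functions}

For variables $t_2,t_3,\dots$, put $t_\rho=t_{\rho_1}t_{\rho_2}\cdots$ and
\[
F_\lambda(t)=\sum_\rho\Ch_\rho(\lambda)\frac{t_\rho}{z_\rho},
\]
summed over partitions $\rho$ with no part equal to $1$. By the Frobenius formula, $F_\lambda(t)$ is $|\lambda|!/f^\lambda$ times the value of $s_\lambda$ at $p_1=1$ and $p_j=t_j$ for $j\ge2$.

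\begin{Proposition} \label{prop:zero_free}
Let $C=10^8$, let $\lambda$ be nonempty, and put $L=L(\lambda)$. If $|t_j|\le(CL)^{1-j}$ for all $j\ge2$, then $F_\lambda(t)\ne0$.
\end{Proposition}

\begin{proof}
Put $d=3L$, $r=72d$ and $\psi(z)=\sum_{j\ge2}t_jz^j/j$. For $|z|\le24r=5184L$ we have
\[
|\psi(z)|\le5184L\sum_{j\ge1}(5184/C)^j\le L.
\]
Let $E$ be the Taylor polynomial of $e^\psi$ up to degree $2L$. For $|z|\le6r$, Cauchy's estimate gives
\[
|e^{\psi(z)}-E(z)|\le e^L\sum_{k>2L}4^{-k}<e^{-L}\le|e^{\psi(z)}|.
\]
Thus $E_\sigma(z):=E(\sigma z)$ has no zeros in $|z|\le6r$, for any $\sigma\in[0,1]$.

The numbers $l_i=\lambda_i+L-i$, for $1\le i\le L$, are distinct and lie in $[0,2L-1]$. Consider the equations
\begin{equation} \label{eq:system}
[z^{l_i}]\,q(z)E_\sigma(z)e^z=0,\qquad i=1,\dots,L,
\end{equation}
for a monic polynomial $q$ of degree $L$. They form a square linear system in the lower coefficients of $q$. Let $\Delta(\sigma)$ be its determinant. The series $E(z)e^z$ and $e^{z+\psi(z)}$ agree up to degree $2L$. So, by the Jacobi--Trudi formula, $\Delta(1)$ is a nonzero multiple of $F_\lambda(t)$.

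Call a solution $(\sigma,q)$ of \eqref{eq:system} \emph{good} if all zeros of $q$ lie in $|z|\le r$. We claim that a solution is already good if all zeros of $q$ lie in $|z|\le2r$.

Indeed, for $0\le\sigma'\le\sigma$ the polynomial $qE_{\sigma'}$ has degree at most $d$ and no zeros in $2r<|z|<6r$. By Lemma~\ref{lem:zeros}, $\widehat{qE_{\sigma'}}$ has no zeros on the circle $|z|=4r$. For $\sigma'=0$ this polynomial is $\widehat q$, and the same lemma places all its $L$ zeros inside the circle. By the argument principle, $\widehat{qE_\sigma}$ also has exactly $L$ zeros inside. By \eqref{eq:hat} and \eqref{eq:system} they are $l_1,\dots,l_L$. Now a zero of $q$ with $r\le|z|\le2r$ would give, by Lemma~\ref{lem:zeros}, a zero of $\widehat{qE_\sigma}$ with $r/2<|z|<3r$. This is impossible because $l_i<r/2$. The claim follows.

The good solutions therefore form a compact set which is open in the set of all solutions. Let $I\subset[0,1]$ be its projection, a closed set. We have $0\in I$: the solution defined by $\widehat q(z)=\prod_i(z-l_i)$ is good by Lemma~\ref{lem:zeros}.

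Let $\sigma\in I$. The solutions $q$ for this $\sigma$ form an affine space with a nonempty compact open subset. This space must be a point, so $\Delta(\sigma)\ne0$. The unique solution then varies continuously near $\sigma$ and stays good. Hence $I$ is open in $[0,1]$. We conclude that $I=[0,1]$ and $\Delta(1)\ne0$.
\end{proof}

\subsection{Double diagrams}

From now on we set $t_j=0$ for even $j$. For a strict partition $\xi$, put
\[
\mf F_\xi(t)=\sum_\rho\mf p_\rho(\xi)\frac{t_\rho}{z_\rho},
\]
summed over odd partitions with no part equal to $1$.

\begin{Proposition} \label{prop:spin_zero_free}
For a nonempty strict partition $\xi$, we have $\mf F_\xi(t)^2=F_{D(\xi)}(t)$. Consequently, $\mf F_\xi$ has no zeros in the polydisc $|t_j|\le(2C\xi_1)^{1-j}$.
\end{Proposition}

\begin{proof}
Evaluate Lemma~\ref{lem:double} at $p_1=\frac12$ and $p_j=t_j/2$. Then $Q_\xi$ becomes $\frac{g^\xi}{|\xi|!}\mf F_\xi(t)$, and $\varphi(s_{D(\xi)})$ becomes a nonzero multiple of $F_{D(\xi)}(t)$. Both $\mf F_\xi$ and $F_{D(\xi)}$ have constant term $1$, so the identity follows. Now apply Proposition~\ref{prop:zero_free} to $D(\xi)$.
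\end{proof}

\subsection{Proof of the asymptotic formula}

\begin{proof}[Proof of Theorem~\ref{thm:Asymptotic}]
Since $\theta\ge n^{-2}$ and $c_0<\frac14$, we have $n\ge3$. In this proof $\rho$ runs over odd partitions with no part $1$ and with $|\rho|\le n$. Put
\[
w_\rho=\frac{\mf p_\rho(\xi)\,\mf p_\rho(\eta)\,\Ch_\rho(\mu)}{z_\rho},\qquad
G(u)=\sum_\rho\frac{w_\rho}{(n^{\downarrow|\rho|})^2}\,u^{|\rho|-\ell(\rho)}.
\]
Separating the parts equal to $1$ in \eqref{eq:def_g} gives
\begin{equation} \label{eq:g_to_G}
\mf g(\xi,\eta,\mu)=\frac{2^ng^\xi g^\eta f^\mu}{n!}\,G\big(\tfrac12\big).
\end{equation}

We use the product $\star$ with $d=n$, in the variables $t_j$ with $j$ odd and $3\le j\le n$. Let $\mathbf L(t)=\prod_j\mcal L(t_j)$. From $z_\rho=\prod_jj^{m_j}m_j!$ we obtain
\[
\mf F_\xi\star\mf F_\eta\star F_\mu\star\mathbf L\star\mathbf L
=\sum_\rho w_\rho\prod_j\Big(\frac{t_j}{j^2n^2}\Big)^{m_j}.
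\]
By Propositions~\ref{prop:zero_free} and~\ref{prop:spin_zero_free} and Lemmas~\ref{lem:composition} and~\ref{lem:multipliers}, this polynomial has no zeros in
\[
|t_j|<\tfrac1{16}\big(4C^3\theta n^2\big)^{1-j}.
\]
Substitute $t_j=j^2n^{2-2j}u^{j-1}v^j$, and take $c_0=1/(6000C^3)$. For $j\ge3$ we have $16j^225^j\le1500^{j-1}$. Therefore
\[
\sum_\rho\frac{w_\rho}{n^{2|\rho|}}\,u^{|\rho|-\ell(\rho)}v^{|\rho|}\ne0
\qquad\text{for }|u|\le c_0/\theta,\quad|v|<25.
\]

Fix such a $u$. The left side is a polynomial of degree at most $n$ in $v$. Composing it twice with $\mcal E(v)$ multiplies the coefficient of $v^k$ by $(n^k/n^{\downarrow k})^2$. The result has no zeros in $|v|<25/16$, and its value at $v=1$ is $G(u)$. Thus $G$ has no zeros in $|u|\le c_0/\theta$.

The polynomial $G$ is real and even, has degree at most $n$, and satisfies $G(0)=1$. So $G(u)=\prod_i(1+\omega_iu^2)$ with at most $n/2$ factors, where the multiset of the $\omega_i$ is closed under complex conjugation and $|\omega_i|\le(\theta/c_0)^2\le1$. It follows that $G(\frac12)>0$ and
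\[
\log G\big(\tfrac12\big)=\tfrac14\sum_i\omega_i+O(n\theta^4).
\]
Finally, $\sum_i\omega_i=[u^2]G=w_{(3)}/(n^{\downarrow3})^2$. Equations \eqref{eq:Kerov3} and \eqref{eq:g_to_G} complete the proof.
\end{proof}

\section{Universal squares} \label{sec:Universal}

We now reduce an arbitrary $\mu$ to the range of Theorem~\ref{thm:Asymptotic}. The rank $N$ of $\mf q_N$ is taken larger than the sizes of all partitions involved.

\subsection{Singular vectors in tensor powers}

For a word $\mathbf a=(a_1,\dots,a_s)$ in the letters $1,\dots,N$, put $V_{\mathbf a}=V_{a_1}\otimes\dots\otimes V_{a_s}$. Let $v_{\mathbf a}$ be the component in $V_{\mathbf a}$ of a vector $v\in V^{\otimes s}$. The \emph{content} of a word lists the multiplicities of its letters. We call a word \emph{strict} if the content of every prefix is a strict partition.

\begin{Lemma} \label{lem:singular}
Let $\mathbf a$ be a strict word of length $s$ and content $\kappa$. Every element of $V_{\mathbf a}$ is the component $v_{\mathbf a}$ of a singular vector $v\in V^{\otimes s}$ of weight $\kappa$ with the following property: if $v_{\mathbf b}\ne0$, then
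\begin{equation} \label{eq:support}
\#\{k\le i\mid b_k\le j\}\le\#\{k\le i\mid a_k\le j\}\qquad\text{for all }i,j.
\end{equation}
\end{Lemma}

\begin{proof}
Let $M$ be a polynomial module all of whose irreducible summands have highest weight $\alpha$, and let $M_\alpha$ be its weight space of weight $\alpha$. Let $\beta$ be a strict partition obtained from $\alpha$ by adding a box in row $j$. We first show that the projection
\begin{equation} \label{eq:projection}
(M\otimes V)^{\mf n}_\beta\longrightarrow M_\alpha\otimes V_j
\end{equation}
is bijective.

Write a nonzero vector on the left as $w=\sum w_i$ with $w_i\in M\otimes V_i$. Take the largest $i$ with $w_i\ne0$. For $e\in\mf n$, the component of $ew$ in $M\otimes V_i$ is $(e\otimes1)w_i$, so this vector vanishes. By Lemma~\ref{lem:Sergeev}, $w_i\in M_\alpha\otimes V_i$. Comparing weights gives $i=j$, so \eqref{eq:projection} is injective. Moreover, $\operatorname{ch}(M\otimes V)=2(\dim M_\alpha)\,p_1P_\alpha$. By \eqref{eq:ch_singular}, both sides of \eqref{eq:projection} have dimension $2\dim M_\alpha$.

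Now let $\alpha^i$ be the content of $(a_1,\dots,a_i)$. Put $M^0=\bC$, and let $M^i$ be the sum of the irreducible submodules of highest weight $\alpha^i$ in $M^{i-1}\otimes V$. By \eqref{eq:projection} and induction, the singular vectors of $M^s$ project bijectively onto $V_{\mathbf a}$. We have $M^s\subset M^i\otimes V^{\otimes(s-i)}$, and the partial sums of any weight of $M^i$ are at most those of $\alpha^i$. This gives \eqref{eq:support}.
\end{proof}

\begin{Lemma} \label{lem:pair}
Let $\kappa$ be a $3$-spaced partition of $s$. There is a word $\mathbf a$ of content $\kappa$ with the following property. For any $x,x'\in V_{\mathbf a}$, there are singular vectors $v,v'\in V^{\otimes s}$ of weight $\kappa$ such that $v_{\mathbf a}=x$, $v'_{\mathbf a}=x'$, and for each $\mathbf b\ne\mathbf a$ at least one of $v_{\mathbf b}$, $v'_{\mathbf b}$ is zero.
\end{Lemma}

\begin{proof}
Place the letter $j$ at the points $k-(\kappa_j+1)/2$ of the real line, for $k=1,\dots,\kappa_j$. Read the letters from left to right, breaking ties arbitrarily, to obtain $\mathbf a$. Since $\kappa_j-\kappa_{j+1}\ge3$, the $k$-th letter $j+1$ lies strictly to the right of the $(k+1)$-th letter $j$. So $\mathbf a$ is strict. The configuration is symmetric about the origin, so the reverse of $\mathbf a$ is strict as well.

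Take $v$ from Lemma~\ref{lem:singular}. To obtain $v'$, apply the same lemma to the reversed word and then reverse the tensor factors. With the usual signs, this reversal commutes with $\mf q_N$. If $v_{\mathbf b}$ and $v'_{\mathbf b}$ are both nonzero, then \eqref{eq:support} holds, and so does its analogue with $k>i$ in place of $k\le i$. The words $\mathbf a$ and $\mathbf b$ have the same content, so all these inequalities are equalities. Hence $\mathbf b=\mathbf a$.
\end{proof}

\subsection{Monotonicity}

Two copies of $\mf q_N$ act on $V\otimes V$, one on each factor. The even operator $\iota\otimes\iota$ commutes with both and has square $-1$. Let $U$ be its eigenspace for $\sqrt{-1}$, which is a direct summand of $V\otimes V$. The operator has trace zero on both the even and the odd part of $V_i\otimes V_j$. Therefore each $U_{ij}=U\cap(V_i\otimes V_j)$ has dimension $(1|1)$.

Let $W=\bC^N$ be purely even, and let $\mcal A$ be the supersymmetric algebra of $U\otimes W$. It is the tensor product of a polynomial ring and an exterior algebra. The Lie superalgebra $\mf q_N\times\mf q_N\times\mf{gl}(W)$ acts on it by superderivations, with character
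\[
\prod_{i,j,k}\frac{1+x_iy_jw_k}{1-x_iy_jw_k}
=\sum_{\rho\text{ odd}}\frac{2^{\ell(\rho)}}{z_\rho}p_\rho(x)p_\rho(y)p_\rho(w)
=\sum_{\xi,\eta,\mu}\mf g(\xi,\eta,\mu)P_\xi(x)P_\eta(y)s_\mu(w).
\]
Let $\mcal A(\xi,\eta,\mu)$ be the space of vectors of weight $(\xi,\eta,\mu)$ that are singular for both copies of $\mf q_N$ and are killed by the raising operators of $\mf{gl}(W)$. Each homogeneous component of $\mcal A$ is a polynomial module for each of the three factors. Applying \eqref{eq:ch_singular} twice, and then its analogue for $\mf{gl}(W)$, we get
\begin{equation} \label{eq:dimension}
\dim\mcal A(\xi,\eta,\mu)=\mf g(\xi,\eta,\mu).
\end{equation}

\begin{Proposition} \label{prop:monotone}
Let $\kappa$ be $3$-spaced, and let $\nu\trianglerighteq\kappa$ be a partition of the same size. Then
\[
\mf g(\xi+\kappa,\eta+\kappa,\mu+\nu)\ge\mf g(\xi,\eta,\mu).
\]
This includes the case of empty $\xi$, $\eta$, $\mu$, where the right side is $1$.
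\end{Proposition}

\begin{proof}
Define a linear map $U\to\bC^N$ as follows. It kills the odd part of $U$ and all $U_{ij}$ with $i\ne j$, and it identifies the even line of $U_{jj}$ with the $j$-th coordinate axis. It induces a $GL(W)$-equivariant algebra homomorphism
\[
\pi\colon\mcal A\longrightarrow S(\bC^N\otimes W)=\bC[y_{jk}].
\]
Put $s=|\kappa|$. Regrouping the factors, projecting $V\otimes V$ onto $U$, and multiplying gives an equivariant map
\[
\Phi\colon V^{\otimes s}\otimes V^{\otimes s}\otimes W^{\otimes s}\longrightarrow(U\otimes W)^{\otimes s}\longrightarrow\mcal A.
\]
In terms of the standard basis $(e_k)$ of $W$, we have
\[
\pi\Phi(v\otimes v'\otimes e_{k_1}\otimes\dots\otimes e_{k_s})
=\sum_{\mathbf b}\beta_{\mathbf b}(v_{\mathbf b},v'_{\mathbf b})\,y_{b_1k_1}\cdots y_{b_sk_s}.
\]
Here $\beta_{\mathbf b}$ is the super tensor product of the nonzero forms $V_{b_i}\otimes V_{b_i}\to U_{b_ib_i}\to\bC$. In particular, it is a nonzero bilinear form on $V_{\mathbf b}$.

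Choose $\mathbf a$, $v$, $v'$ by Lemma~\ref{lem:pair}, with $\beta_{\mathbf a}(v_{\mathbf a},v'_{\mathbf a})=1$. The sum then reduces to the monomial $y_{a_1k_1}\cdots y_{a_sk_s}$. As $k_1,\dots,k_s$ vary, these monomials span $\bigotimes_jS^{\kappa_j}W$. This module has a highest weight vector of weight $\nu$, because the Kostka number $K_{\nu\kappa}$ is positive. By complete reducibility for $GL(W)$, there is a highest weight vector $w\in W^{\otimes s}$ of weight $\nu$ such that
\[
h=\Phi(v\otimes v'\otimes w)\in\mcal A(\kappa,\kappa,\nu)\qquad\text{satisfies}\qquad\pi(h)\ne0.
\]

Since $\pi$ kills the odd generators, the part of $h$ of degree zero in these generators is a nonzero polynomial. Considering terms of lowest degree in the odd generators, we see that $h$ is not a zero divisor. Multiplication by $h$ therefore embeds $\mcal A(\xi,\eta,\mu)$ in $\mcal A(\xi+\kappa,\eta+\kappa,\mu+\nu)$. Now use \eqref{eq:dimension}.
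\end{proof}

\subsection{Splitting of diagrams}

\begin{Lemma} \label{lem:split_xi}
Let $\xi$ be a partition of $n\ge1$ with $\xi_i-\xi_{i+1}\ge18$ for $1\le i\le\ell(\xi)$, and put $B=4\xi_1/\sqrt n$. For any nonnegative integers with $n_0+n_1+n_2=n$, we can write $\xi=\kappa^0+\kappa^1+\kappa^2$, where $\kappa^i$ is a $3$-spaced partition of $n_i$ and $\kappa^i_1\le B\sqrt{n_i}$.
\end{Lemma}

\begin{proof}
We may assume $n_0\le n_1\le n_2$. For $1\le h\le\ell(\xi)$, the diagram $\xi$ has $d_h=\xi_h-\xi_{h+1}$ columns of height $h$. Put $b_h(s)=\max(3,\lceil d_hs/n\rceil)$.

For $s=n_0$ and for $s=n_1$ we construct a partition $\kappa$ of $s$. If $s=0$, it is empty. Otherwise, list $b_1(s)$ columns of height $1$, then $b_2(s)$ columns of height $2$, and so on. Since $\sum hd_h=n$, the list has at least $s$ boxes. Take the shortest initial segment with at least $s$ boxes, and let $H$ be the height of its last column. Shorten that column so that exactly $s$ boxes remain. These columns form $\kappa$.

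The partition $\kappa$ has at least three columns of each height below $H$ and none above $H$, so it is $3$-spaced. Also $s\ge3\binom H2+1\ge H^2$. Using $\xi_1\ge\sqrt n$, we get
\[
\kappa_1\le3H+\xi_1s/n\le B\sqrt s.
\]

The two partitions $\kappa^0$, $\kappa^1$ use at most $b_h(n_0)+b_h(n_1)+2$ columns of height $h$. We check that $b_h(n_0)+b_h(n_1)\le d_h-5$. If $b_h(n_0)=3$, the sum is at most $3+\lceil d_h/2\rceil\le d_h-5$. Otherwise it is an integer smaller than $\frac23d_h+2\le d_h-4$.

So at least three columns of each height are left in $\xi$. They form a $3$-spaced partition $\kappa^2$ of $n_2$. Since $n_2\ge n/3$, we have $\kappa^2_1\le\xi_1\le B\sqrt{n_2}$.
\end{proof}

Given a real number $B\ge1$ and an integer $J\ge1$, we call a partition $\nu$ \emph{flat} if $|\nu|\ge B^2\ell(\nu)^2$, and \emph{thick} if $L(\nu)\le2|\nu|/J$. The empty partition is both flat and thick.

\begin{Lemma} \label{lem:split_mu}
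Let $\mu$ be a partition of $n\ge4B^6J^4$. Then $\mu$ or $\mu'$ has the form $(\nu^0+\nu^1)'+\nu^2$, where $\nu^0$ is thick and $\nu^1$, $\nu^2$ are flat.
\end{Lemma}

\begin{proof}
Put $T=B^2J^2$, so that $n\ge4B^2T^2\ge JT$. Call a column \emph{short} if its height is at most $J$. Let $a(\lambda)$ be the number of boxes in the short columns of a partition $\lambda$. Then
\begin{equation} \label{eq:width}
\lambda_1\le|\lambda|/J+a(\lambda).
\end{equation}
If $a(\lambda)\ge T$, the short columns of $\lambda$ form a flat partition.

We may assume $a(\mu)\ge a(\mu')$. If $a(\mu)<T$, then $\mu$ is thick by \eqref{eq:width}, and we take $(\nu^0,\nu^1,\nu^2)=(\mu',\varnothing,\varnothing)$. Otherwise write $\mu=\lambda'+\nu$, where the flat partition $\nu$ consists of the short columns of $\mu$. Every row of $\lambda$ is longer than $J$, so $\ell(\lambda)\le|\lambda|/J$. There are three cases.

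Suppose that $a(\lambda)\ge T$. Put $\nu^2=\nu$, and write $\lambda=\nu^0+\nu^1$, where $\nu^1$ consists of the short columns of $\lambda$. Then $\nu^0_1\le|\nu^0|/J$. If $\nu^0$ is nonempty, it contains the first $J+1$ columns of $\lambda$, which have equal height. Hence $\ell(\nu^0)\le|\nu^0|/J$, and $\nu^0$ is thick.

Suppose that $a(\lambda)<T$ and $|\lambda|\ge JT$. Then $\lambda$ is thick by \eqref{eq:width}, and we take $(\lambda,\varnothing,\nu)$.

Suppose that $a(\lambda)<T$ and $|\lambda|<JT$. Then $\ell(\mu)\le\max(\lambda_1,J)\le2T$ by \eqref{eq:width}. So $\mu$ is flat, and we take $(\varnothing,\varnothing,\mu)$.
\end{proof}

\subsection{Proof of main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:Main}]
Put $B=4\xi_1/\sqrt n$ and $J=\lceil2B^2/c_0\rceil$. Then $4\le B\le4cn^{1/14}$ and $J\le3B^2/c_0$. For a sufficiently small absolute constant $c$, this gives
\[
4B^6J^4\le324\,c_0^{-4}(4c)^{14}\,n\le n.
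\]
Let $\mu$ be any partition of $n$. By \eqref{eq:conjugate} and Lemma~\ref{lem:split_mu}, we may assume $\mu=(\nu^0+\nu^1)'+\nu^2$, with $\nu^0$ thick and $\nu^1$, $\nu^2$ flat. Put $n_i=|\nu^i|$, and write $\xi=\kappa^0+\kappa^1+\kappa^2$ as in Lemma~\ref{lem:split_xi}.

We have
\[
(\kappa^0_1)^2L(\nu^0)\le B^2n_0\cdot2n_0/J\le c_0n_0^2.
\]
So $\mf g(\kappa^0,\kappa^0,\nu^0)>0$ by Theorem~\ref{thm:Asymptotic}; for $n_0=0$ this is trivial.

If $i\in\{1,2\}$ and $n_i>0$, flatness gives $\kappa^i_1\le B\sqrt{n_i}\le n_i/\ell(\nu^i)$. Hence $\nu^i_1+\dots+\nu^i_k\ge k\kappa^i_1$ for all $k\le\ell(\nu^i)$, and so $\nu^i\trianglerighteq\kappa^i$. Applying Proposition~\ref{prop:monotone} twice, with \eqref{eq:conjugate} in between, we obtain
\[
\mf g(\xi,\xi,\mu)\ge\mf g\big(\kappa^0+\kappa^1,\kappa^0+\kappa^1,\nu^0+\nu^1\big)\ge\mf g\big(\kappa^0,\kappa^0,\nu^0\big)>0.\qedhere
\]
\end{proof}

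\begin{proof}[Proof of Corollary~\ref{cor:Main}]
Let $l_0$ be the largest integer with $9l_0(l_0+1)\le n$. For $l\in\{l_0-1,l_0\}$, put
\[
\xi=(18l+r,\,18(l-1),\,\dots,\,36,\,18),\qquad r=n-9l(l+1).
\]
Then $\xi_1=O(\sqrt n)$, so Theorem~\ref{thm:Main} applies for large $n$. The two choices of $l$ give both values of $\varepsilon(\xi)$. The value $0$ proves (a), and the value $1$ proves (b).
\end{proof}

\section{Spin staircases} \label{sec:Staircase}

For $\tau_k$ we use a known relation with the square diagram; compare \cite{BK}. We include its short proof. Recall that
\begin{equation} \label{eq:hook}
\varphi(s_\mu)=\sum_{\nu\subset\mu}s_\nu\,s_{\mu'/\nu'}
\end{equation}
is the hook Schur function of $\mu$ with its two sets of variables made equal.

\begin{Lemma} \label{lem:square}
We have $\varphi(s_{(k^k)})=Q_{\tau_k}$. Equivalently, $X^{\tau_k}_\rho=\chi^{(k^k)}_\rho$ for every odd partition $\rho$ of $k^2$.
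\end{Lemma}

\begin{proof}
The power-sum expansions in Section~\ref{subsec:characters} give $\varphi(s_\mu)=\sum_\xi\langle P_\xi,s_\mu\rangle Q_\xi$, with the Hall inner product. Only $\xi\trianglerighteq\mu$ contribute. For $\mu=(k^k)$ these have at most $k$ parts, so it suffices to compare the two sides in $k$ variables.

The Berele--Regev factorization \cite{BR} gives $\varphi(s_{(k^k)})(x_1,\dots,x_k)=\prod_{i,j=1}^k(x_i+x_j)$. On the other hand, $\tau_k=\delta_k+\delta_{k-1}$, and the definition of $Q_\xi$ by symmetrization \cite[Chapter~III.2]{Mac} gives
\[
Q_{\tau_k}(x_1,\dots,x_k)=2^ks_{\delta_k}(x_1,\dots,x_k)\prod_{i<j}(x_i+x_j)
=2^kx_1\cdots x_k\prod_{i<j}(x_i+x_j)^2.
\]
The two expressions are equal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:SpinSaxl}]
Let $n=k^2$ and $H=S_{|\delta_k|}\times S_{|\delta_{k-1}|}\subset S_n$. By Lemma~\ref{lem:square} and \eqref{eq:hook}, $Q_{\tau_k}$ is the Frobenius characteristic of a character $\Psi$ of $S_n$, and
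\[
\mf g(\tau_k,\tau_k,\mu)=\big\langle\chi^{(k^k)}\Psi,\chi^\mu\big\rangle.
\]
The skew shape $(k^k)/\delta_k$ is the staircase $\delta_{k-1}$ rotated by a half-turn. Thus the restriction of $\chi^{(k^k)}$ to $H$ contains $\vartheta=\chi^{\delta_k}\times\chi^{\delta_{k-1}}$. Likewise, the term $\nu=\delta_k$ in \eqref{eq:hook} shows that $\Psi$ contains $\operatorname{Ind}_H^{S_n}\vartheta$. Consequently $\chi^{(k^k)}\Psi$ contains
\[
\chi^{(k^k)}\cdot\operatorname{Ind}_H^{S_n}\vartheta
=\operatorname{Ind}_H^{S_n}\big(\vartheta\cdot\operatorname{Res}_H\chi^{(k^k)}\big),
\]
which in turn contains $\operatorname{Ind}_H^{S_n}(\vartheta^2)$. By Theorem~\ref{thm:Saxl}, $\vartheta^2$ contains every irreducible character of $H$. By Frobenius reciprocity, its induction contains every $\chi^\mu$.
\end{proof}

\end{document}
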